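\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{d}
\DeclareMathOperator{\CAT}{\mathsf{CAT}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ax}{\mathsf{A}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\mass}[1]{\left\|#1\right\|}

\begin{document}

\title[The spiraling constant of a convex set]{The spiraling constant of a convex set in a rank one $\CAT(0)$ space}
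\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how long a typical geodesic in a rank one $\CAT(0)$ space stays within distance $\epsilon$ of a convex set. We prove the logarithm law of Bray and Zimmer, as a true limit, without their Morse, malnormality and counting assumptions. We also show that, when their assumption on parallel lines is dropped, the constant in the law changes below a critical radius, and we give a formula for it.
\end{abstract}

\maketitle

\section{Introduction}

By Sullivan's logarithm law \cite{Sul}, the depth reached by a typical geodesic in the cusps of a finite volume hyperbolic manifold grows like a constant times $\log t$. Hersonsky and Paulin \cite{HP} found a counterpart in negative curvature in which depth is replaced by the time spent spiraling near a compact totally geodesic subspace. Bray and Zimmer \cite{BZ} carried their theorem to rank one $\CAT(0)$ spaces, under assumptions which prevent flat strips from leaving the target. In both works the constant does not depend on the radius of the neighborhood of the target. The following example shows what can happen without such assumptions.

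Let $M$ be a closed rank one manifold of non-positive curvature and dimension at least two. Let $\mathsf m$ be the measure of maximal entropy of its geodesic flow \cite{Kni}, and let $h_{top}(M)$ be the topological entropy. Suppose that $\mathbb T$ is a closed, flat, totally geodesic immersed hypersurface, such as a closed geodesic on a surface or a gluing torus in a $3$-manifold. Let $F\subset\tilde M$ be a lift of $\mathbb T$. The flats parallel to $F=F\times\{0\}$ fill a region $F\times[-a,b]$, which we orient so that $0\le a\le b$. For $v\in T^1M$, let $\mf_\epsilon(v,t)$ be the length of the longest time interval which meets $[0,t]$ and during which a lift of the geodesic ray of $v$ stays in the open $\epsilon$-neighborhood of a single lift of $\mathbb T$.

\begin{theorem}[see Section~\ref{s:flats}]\label{thm:hypersurface}
For every $\epsilon>0$ and $\mathsf m$-almost every $v\in T^1M$,
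\[
\lim_{t\to\infty}\frac{\mf_\epsilon(v,t)}{\log t}=
\begin{cases}
\dfrac1{h_{top}(M)}&\text{if }\epsilon>a,\\[3mm]
\dfrac{2\epsilon}{a+b}\cdot\dfrac1{h_{top}(M)}&\text{if }\epsilon\le a.
\end{cases}
\]
\end{theorem}

Thus the constant can depend on $\epsilon$, and it is discontinuous at $\epsilon=a$ if $0<a<b$. For comparison, \cite[Theorem 1.1]{BZ} computes the upper limit when $M$ is a $3$-manifold with only hyperbolic pieces and the target is the whole region $F\times[-a,b]$. Theorem~\ref{thm:hypersurface} applies to graph manifolds as well.

We turn to the general setting, referring to Section~\ref{s:prelim} for definitions. Let $\Gamma$ be a discrete group of isometries of a proper $\CAT(0)$ space $X$, with finite critical exponent $\delta(\Gamma)$ and limit set $\Lambda(\Gamma)$. Fix $o\in X$ and put
\[
P(t):=\sum_{\gamma\in\Gamma,\ \dist(o,\gamma o)\le t}e^{-\delta(\Gamma)\dist(o,\gamma o)}.
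\]
The group is \emph{divergent} if $P(t)\to\infty$. For a convex set $\Cc\subset X$ and a geodesic ray $\ell$, the \emph{penetration} $\pf_{\Cc,\epsilon}(\ell,t)$ is the supremum of the lengths of the intervals $I\ni t$ such that $\ell(I)$ lies in the open neighborhood $\Nc_\epsilon(\alpha\Cc)$ for some $\alpha\in\Gamma$, with $\sup\emptyset=0$. The \emph{maximal penetration} is
\[
\mf_{\Cc,\epsilon}(\ell,t):=\sup_{0\le s\le t}\pf_{\Cc,\epsilon}(\ell,s).
\]
The next definition measures how closely geodesics arriving from the rest of the space can approach $\Cc$.

\begin{definition}
The \emph{access radius} $\rho(\zeta)$ of $\zeta\in\partial\Cc$ is the infimum of the numbers $\epsilon>0$ with the following property: there is an open set $U\subset X\cup\partial X$ meeting $\Lambda(\Gamma)$ such that every geodesic ray from $U\cap X$ to $\zeta$ meets $\Nc_\epsilon(\Cc)$. Let
\[
\rho_{\max}:=\sup_{\zeta\in\partial\Cc}\rho(\zeta),\qquad
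\rho_{\min}:=\inf_{\ell}\,\max\{\rho(\ell(-\infty)),\rho(\ell(+\infty))\},
\]
where $\ell$ runs over the geodesic lines in $\Cc$.
\end{definition}

\begin{theorem}[see Section~\ref{s:main}]\label{thm:main}
Let $\Gamma$ be a divergent, non-elementary, rank one discrete group of isometries of a proper $\CAT(0)$ space $X$, and let $\mu$ be a Patterson--Sullivan measure of dimension $\delta(\Gamma)$. Let $\Gamma_0<\Gamma$ be an infinite subgroup of infinite index which acts cocompactly on a convex set $\Cc$. Then $\delta(\Gamma_0)<\delta(\Gamma)$ and $\rho_{\max}<\infty$. For $\mu$-almost every $\xi\in\partial X$, every geodesic ray $\ell$ ending at $\xi$ and every $\epsilon>\rho_{\max}$,
\begin{equation}\label{eq:law}
\lim_{t\to\infty}\frac{\mf_{\Cc,\epsilon}(\ell,t)}{\log P(t)}
=\limsup_{t\to\infty}\frac{\pf_{\Cc,\epsilon}(\ell,t)}{\log P(t)}
=\frac1{\delta(\Gamma)-\delta(\Gamma_0)}.
\end{equation}
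Moreover:
\begin{enumerate}
\item[(a)] If every line parallel to a line of $\Cc$ lies in $\Cc$, then $\rho_{\max}=0$.
\item[(b)] If $\Gamma_0$ is virtually abelian, or contains a rank one isometry of the space $\Cc$, then \eqref{eq:law} holds for every $\epsilon>\rho_{\min}$.
\end{enumerate}
\end{theorem}

The range in (b) is optimal, apart from its endpoint. We say that $\Gamma$ has \emph{width zero} if it has rank one axes whose parallel sets are arbitrarily thin. This is automatic if $X$ is $\CAT(-1)$, or if $X$ is geodesically complete and $\Gamma$ is cocompact. Let $\tau\ge0$ be such that every segment of $\Cc$ lies within $\tau$ of a line of $\Cc$. Such a number always exists (Lemma~\ref{lem:tau}), and one can take $\tau=0$ if $\Cc$ is geodesically complete.

\begin{theorem}[see Section~\ref{s:sharp}]\label{thm:sharp}
In the setting of Theorem~\ref{thm:main}, suppose that $\Gamma$ is cocompact and has width zero. For every $\epsilon_1\in(0,\rho_{\min})$ there is $\beta>0$ such that, for $\mu$-almost every $\xi$, every ray $\ell$ ending at $\xi$ and every $\epsilon\in(0,\epsilon_1)$,
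\[
\limsup_{t\to\infty}\frac{\pf_{\Cc,\epsilon}(\ell,t)}{\log P(t)}
\le\left(\delta(\Gamma)-\delta(\Gamma_0)+\frac{\beta}{\epsilon+\tau}\right)^{-1}.
\]
In particular, \eqref{eq:law} fails for every $\epsilon<\rho_{\min}$.
\end{theorem}

For a closed totally geodesic submanifold of a closed rank one manifold, itself flat or of rank one, this gives a dichotomy. Either \eqref{eq:law} holds at all radii, or the constant is $O(\epsilon)$ as $\epsilon\to0$.

\subsection{The assumptions of Theorem~\ref{thm:main}}

Bray and Zimmer \cite[Theorem 1.2]{BZ} prove the second equality in \eqref{eq:law}, with $\log t$ in the denominator, under five further assumptions:
\begin{enumerate}
\item $\Cc$ is Morse;
\item the condition on parallel lines in (a) holds;
\item $\Gamma_0$ is almost malnormal;
\item the number of points of $\Gamma_0o$ in an annulus of radius $n$ is comparable to a polynomial times $e^{\delta(\Gamma_0)n}$;
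\item the number of points of $\Gamma o$ in a ball of radius $n$ is comparable to $e^{\delta(\Gamma)n}$.
\end{enumerate}
Assumption (4) makes $\Gamma_0$ infinite, and (5) makes $\Gamma$ non-elementary with $P(t)\asymp t$. So Theorem~\ref{thm:main}(a) contains their theorem, shows that (1), (3) and (4) are not needed, and weakens (5) to divergence. Divergence is necessary: without it, the Borel--Cantelli lemma and \eqref{eq:shadow} below show that almost surely $\pf_{\Cc,\epsilon}(\ell,t)=0$ for large $t$.

Each of the five assumptions excludes natural examples. For a gluing torus in a non-positively curved graph manifold, (1), (2) and (3) all fail. Thickening the torus does not help, since lifted Seifert fibers arbitrarily far from it are parallel to lines in it. For $F_2\times F_2<(F_2\times F_2)*\Zb$, acting on the standard square complex, the count in (4) has order $\sqrt n\,e^{\delta(\Gamma_0)n}$. Finally, (5) fails whenever $P(t)=o(t)$, as for infinite cyclic covers of closed hyperbolic surfaces.

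\subsection{A formula for the constant}

Our last result determines the constant below the critical radius as well. It assumes nothing about the convex set, which need not have any symmetries. Define
\[
G_\epsilon(T):=\sum_\gamma e^{-\delta(\Gamma)\dist(o,\gamma o)}\in[1,\infty],
\]
summing over those $\gamma\in\Gamma$ for which no subsegment of $[o,\gamma o]$ of length $T$ lies in a $\Gamma$-translate of $\Nc_\epsilon(\Cc)$. Put
\[
\kappa^+(\epsilon):=\limsup_{T\to\infty}\frac T{\log G_\epsilon(T)},\qquad
\kappa^-(\epsilon):=\liminf_{T\to\infty}\frac T{\log G_\epsilon(T)}.
\]
These are non-decreasing functions of $\epsilon$ with values in $[0,\infty]$.

\begin{theorem}[see Section~\ref{s:formula}]\label{thm:formula}
Let $X$, $\Gamma$ and $\mu$ be as in Theorem~\ref{thm:main}, with $\Gamma$ of width zero, and let $\Cc\subset X$ be any non-empty convex set. For $\mu$-almost every $\xi$, every ray $\ell$ ending at $\xi$, and every $\epsilon>0$ outside the countable set of discontinuities of $\kappa^\pm$,
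\[
\limsup_{t\to\infty}\frac{\pf_{\Cc,\epsilon}(\ell,t)}{\log P(t)}=\kappa^+(\epsilon)
\qquad\text{and}\qquad
\liminf_{t\to\infty}\frac{\mf_{\Cc,\epsilon}(\ell,t)}{\log P(t)}=\kappa^-(\epsilon).
\]
At a discontinuity, each left hand side lies between the one-sided limits of the right hand side.
\end{theorem}

The width assumption cannot be omitted: in the product of a space with an interval, the upper limit can depend on the ray and not only on its endpoint \cite[Example 1.5]{BZ}. Two points are left open. We do not determine the value at a discontinuity in general. Also, for cocompact groups of width zero, the critical radius at which $\kappa^+$ reaches $1/(\delta(\Gamma)-\delta(\Gamma_0))$ lies in $[\rho_{\min},\rho_{\max}]$, but we express it through $\rho$ only in case (b).

\subsection{Historical remarks}

Sullivan's theorem on cusps has been extended, among other settings, to geometrically finite groups \cite{SV} and to locally symmetric spaces \cite{KM}. The works closest to ours are \cite{HP} and \cite{BZ}. Both obtain the logarithm law from a Khinchin-type dichotomy, which we neither use nor extend.

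Limit laws for running maxima go back to Erd\H os and R\'enyi \cite{ER}. Related laws for hitting times and maxima were proved by Kelmer and Oh for geometrically finite hyperbolic manifolds \cite{KO}, and by Galatolo, Holland, Persson and Zhang for certain systems of infinite measure \cite{GHPZ}. In Cayley graphs, Qing and Tiozzo \cite{QT} and Chawla, Choi and Tiozzo \cite{CCT} showed that generic coarse excursions into subgroups, which need not be Morse, have logarithmic order.

Our main tool is the Packing Lemma (Lemma~\ref{lem:packing}), an analogue of the last exit decomposition of renewal theory. It rests on the extension lemma of Yang \cite{Yang}, from whom we also take the idea of counting the elements which avoid a given word. To pass from coarse estimates to small radii we use thin rank one axes. This is in the spirit of the work of Ricks \cite{Ricks} and Link \cite{Link} on geodesics of zero width.

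\subsection{Structure of the paper}

Section~\ref{s:prelim} collects background. Section~\ref{s:packing} proves the Packing Lemma and its consequences. Section~\ref{s:necks} studies how geodesics are pinched together along a rank one axis, and Section~\ref{s:cocompact} treats the growth of $\Gamma_0$ and the access radius. Theorems~\ref{thm:main}, \ref{thm:sharp} and~\ref{thm:formula} are proved in Sections~\ref{s:main}, \ref{s:sharp} and~\ref{s:formula}. Section~\ref{s:flats} contains an example and the proof of Theorem~\ref{thm:hypersurface}.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation and conventions}

Throughout, $X$, $\Gamma$ and $\mu$ are as in Theorem~\ref{thm:main}, and $\Cc$ is a non-empty convex set. We write $\overline X=X\cup\partial X$, $\delta=\delta(\Gamma)$ and $\abs\gamma=\dist(o,\gamma o)$. The \emph{mass} of $S\subset\Gamma$ is
\[
\mass S:=\sum_{\gamma\in S}e^{-\delta\abs\gamma}.
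\]
Geodesics have unit speed, may be segments, rays or lines, and are identified with their images. The ray from $o$ to $\xi$ is $\ell_\xi$. Balls $\Bc_r(x)$ are closed. A set lies \emph{within $r$} of $Y$ if each of its points is at distance at most $r$ from $Y$. The notation $f\lesssim g$ means $f\le cg$, where $c$ may depend on radii and other parameters that have been fixed, but not on times, lengths or the sets being estimated.

\subsection{Key definitions}

The critical exponent of a subgroup $H<\Gamma$ is
\[
\delta(H)=\limsup_{t\to\infty}\frac1t\log\#\{h\in H:\abs h\le t\}.
\]
An isometry $\lambda$ has \emph{rank one} if it has an axis which bounds no flat half-plane. We denote the endpoints of the axis by $\lambda^\pm$. The \emph{width} of $\lambda$ is the supremum of the distances between two lines parallel to its axis. It is finite because $X$ is proper. A group has \emph{rank one} if it contains a rank one isometry, and \emph{width zero} if it contains rank one isometries of arbitrarily small width. It is \emph{non-elementary} if its limit set has more than two points.

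An \emph{$(\epsilon,T)$-excursion} of a geodesic is a subsegment of length $T$ contained in $\Nc_\epsilon(\alpha\Cc)$ for some $\alpha\in\Gamma$. We drop $\Cc$ from the notation $\pf$, $\mf$. If a ray $\ell$ has an $(\epsilon,T)$-excursion starting by time $t$, then $\mf_\epsilon(\ell,t)\ge T$. If it has none, then $\mf_\epsilon(\ell,t)\le T$. Put
\[
M^+_\epsilon(\ell):=\limsup_{t\to\infty}\frac{\mf_\epsilon(\ell,t)}{\log P(t)},\qquad
M^-_\epsilon(\ell):=\liminf_{t\to\infty}\frac{\mf_\epsilon(\ell,t)}{\log P(t)}.
\]
Replacing $\mf$ by $\pf$ does not change $M^+_\epsilon(\ell)$. If $\mf_\epsilon(\ell,\cdot)$ is finite, this holds because $P$ increases to infinity. If not, then $\pf_\epsilon(\ell,t)=\infty$ for all large $t$.

\subsection{Convexity}

We use the following facts from \cite[Chapter II.2]{BH} without further comment. The distance to a convex set $Y$ is convex along geodesics. So a segment lies within $r$ of $Y$, or in $\Nc_r(Y)$, as soon as its endpoints do. For rays $\ell,\ell'$ with the same endpoint, $\dist(\ell(t),\ell'(t))$ and $\dist(\ell(t),\ell')$ are non-increasing. A line at bounded distance from a closed convex set $Y$ is at constant distance from $Y$ and is parallel to a line of $Y$. The union of the lines parallel to a given line is closed and convex.

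In particular, if an $(\epsilon,T)$-excursion lies within $r<T/2$ of a geodesic $\ell'$, then $\ell'$ has an $(\epsilon+r,T-2r)$-excursion, between the points nearest to its ends.

\begin{lemma}\label{lem:angle}
Let $y\in[x,z]$ with $\dist(x,y)\le m$ and $\dist(y,z)=T$, and let $\zeta\in\partial X$. If $z$ is within $r<T$ of $[y,\zeta)$, then $y$ is within $rm/T$ of $[x,\zeta)$.
\end{lemma}

\begin{proof}
We may assume $x\ne y$. Let $\phi=\arcsin(r/T)$. By comparison $\angle_y(z,\zeta)\le\phi$, so $\angle_y(x,\zeta)\ge\pi-\phi$. For $p\in(y,\zeta)$, the comparison triangle of $x,y,p$ therefore has an obtuse angle at $y$ and an angle at most $\phi$ at $x$. Hence $\dist(y,[x,p])\le m\sin\phi$. Now let $p\to\zeta$.
\end{proof}

\subsection{Rank one isometries}

\begin{theorem}\label{thm:rankone}
The following hold in any proper $\CAT(0)$ space.
\begin{enumerate}
\item \cite[Lemma III.3.1]{Bal} If a line $\ell$ bounds no flat strip of width $\omega>0$, then its endpoints have open neighborhoods $U^\pm\subset\overline X$ such that every geodesic from $U^-$ to $U^+$ passes within $\omega$ of $\ell(0)$.
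\item \cite[Lemma III.3.3]{Bal} If $\lambda$ has rank one and $y\in\overline X\smallsetminus\{\lambda^{\mp}\}$, then $\lambda^{\pm n}y\to\lambda^\pm$.
\item \cite[Theorem 1.1]{Ham} A non-elementary rank one discrete group acts minimally on its limit set. The pairs $(\lambda^-,\lambda^+)$ of its rank one elements are dense among pairs of distinct limit points.
\end{enumerate}
\end{theorem}

In \cite{Ham} the group is also required to fix no boundary point, but for discrete groups this is automatic. A fixed point would be an endpoint of a rank one element, say $\lambda^+$. For each $\gamma$ the sequence $(\lambda^{-n}\gamma\lambda^n)_{n\ge0}$ would then be bounded, so $\gamma$ would commute with a power of $\lambda$ and preserve the parallel set of its axis. The group would be elementary.

By (1) and (3), $\Gamma$ has width zero if some line with both endpoints in $\Lambda(\Gamma)$ bounds no flat strip. Ricks showed that such a line exists if $X$ is geodesically complete and $\Gamma$ is cocompact \cite[Theorem 5]{Ricks}.

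\subsection{Patterson--Sullivan measures}

Let $b_\xi$ be the Busemann function at $\xi$ which vanishes at $o$. By definition, $\mu$ is a Borel probability measure on $\partial X$ with $d\gamma_*\mu/d\mu(\xi)=e^{-\delta b_\xi(\gamma o)}$ for all $\gamma\in\Gamma$. The \emph{shadow} $\Oc_r(\gamma)$ is the set of $\xi$ such that $\ell_\xi$ meets $\Bc_r(\gamma o)$. We have $\abs{b_\xi(\gamma o)}\le\abs\gamma$ everywhere, and $b_\xi(\gamma o)\le2r-\abs\gamma$ on $\Oc_r(\gamma)$. Hence, for Borel sets $E$,
\begin{equation}\label{eq:shadow}
\mu(\gamma E)\ge e^{-\delta\abs\gamma}\mu(E)\qquad\text{and}\qquad\mu(\Oc_r(\gamma))\le e^{2\delta r}e^{-\delta\abs\gamma}.
\end{equation}
These are the only properties of $\mu$ that we need.

\section{The Packing Lemma}\label{s:packing}

We begin with a form of Yang's extension lemma \cite{Yang} which allows points at infinity.

\begin{lemma}\label{lem:extension}
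There are a finite set $\Phi\subset\Gamma$ and $D\ge\max_{f\in\Phi}\abs f$ such that for all $x\in X$ and $\xi\in\partial X$, some ray $[x,f\xi)$ with $f\in\Phi$ meets $\Bc_D(o)$.
\end{lemma}

\begin{proof}
Let $(x_0,\xi_0)\in\overline X\times\partial X$. By Theorem~\ref{thm:rankone} there is a rank one $\lambda\in\Gamma$ with $\lambda^+\ne x_0$ and $\lambda^-\ne\xi_0$. There are also open sets $U^\pm\ni\lambda^\pm$ and a ball $B$ met by all geodesics from $U^-$ to $U^+$. Fix $n$ with $\lambda^{-n}x_0\in U^-$ and $\lambda^n\xi_0\in U^+$. For $(x,\xi)\in X\times\partial X$ near $(x_0,\xi_0)$, the ray $[x,\lambda^{2n}\xi)$ meets $\lambda^nB$. Compactness of $\overline X\times\partial X$ completes the proof.
\end{proof}

Fix $\Phi$ and $D$ for the rest of the paper. For $g\in\Gamma$ and a Borel set $E\subset\partial X$, put
\[
E_g:=\Oc_D(g)\cap\bigcup_{f\in\Phi}gfE.
\]
Lemma~\ref{lem:extension} with $x=g^{-1}o$ shows that the sets $(gf)^{-1}\Oc_D(g)$, $f\in\Phi$, cover $\partial X$. One of them meets $E$ in measure at least $\mu(E)/\#\Phi$, so \eqref{eq:shadow} gives
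\begin{equation}\label{eq:Eg}
\mu(E_g)\gtrsim e^{-\delta\abs g}\mu(E).
\end{equation}
If $\eta\in\Oc_D(g)$, then $\dist(\ell_\eta(\abs g),go)\le2D$. So if $\eta=gf\xi\in\Oc_D(g)$ with $f\in\Phi$, then
\begin{equation}\label{eq:track}
\dist\big(\ell_\eta(\abs g+t),\,gf\ell_\xi(t)\big)\le3D\qquad\text{for all }t\ge0.
\end{equation}

Let $N(\xi,t)$ be the number of $\gamma\in\Gamma$ such that $\gamma o$ is within $5D$ of $\ell_\xi([0,t])$. By discreteness, $N(\xi,t)\lesssim t+1$.

\begin{lemma}[Packing Lemma]\label{lem:packing}
Let $S\subset\Gamma$, let $E\subset\partial X$ be Borel, and let $t,K\ge0$. Suppose that
\begin{enumerate}
\item $N(\xi,t)\le K$ for all $\xi\in E$, and
\item $\abs{g'}\le\abs g+t$ whenever $g,g'\in S$ and $E_g\cap\Oc_D(g')\ne\emptyset$.
\end{enumerate}
Then $\mass S\mu(E)\lesssim K$, with the convention $\infty\cdot0=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:Eg}, it suffices to show that each $\eta$ lies in at most $K$ of the sets $E_g$ with $g\in S$. Among the $g\in S$ with $\eta\in E_g$, choose one with $\abs g$ minimal, and write $\eta=gf\xi$ with $f\in\Phi$ and $\xi\in E$. If $g'\in S$ and $\eta\in E_{g'}$, then $0\le\abs{g'}-\abs g\le t$. By \eqref{eq:track}, the point $(gf)^{-1}g'o$ is within $5D$ of $\ell_\xi(\abs{g'}-\abs g)$. So there are at most $N(\xi,t)$ such elements $g'$.
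\end{proof}

\subsection{Visits to the orbit}

Taking $E=\partial X$ and an annulus for $S$, we get
\begin{equation}\label{eq:annulus}
\mass{\{g:t\le\abs g\le t+l\}}\lesssim l+1.
\end{equation}
Let $\theta(x):=\min\{t\ge0:P(t)\ge e^x\}$. By \eqref{eq:annulus}, $P(\theta(x)+c)\asymp e^x$ for $x\ge0$ and fixed $c\ge0$. Since $\mf_\epsilon(\ell,\cdot)$ is monotone, it follows that for any $s>0$ and $c\ge0$,
\begin{equation}\label{eq:sample}
M^+_\epsilon(\ell)=\limsup_{T\to\infty,\ T\in\Nb}\frac{\mf_\epsilon(\ell,\theta(sT)+c)}{sT},
\end{equation}
and similarly for $M^-_\epsilon$ with the lower limit.

\begin{proposition}\label{prop:visits}
For $t\ge0$ and $k\ge1$, the set of $\xi$ for which $N(\xi,t)\ge kP(t)$ or $N(\xi,t)\le P(t)/k$ has measure $\lesssim1/k$.
\end{proposition}

\begin{proof}
By \eqref{eq:shadow} and \eqref{eq:annulus}, $\int N(\xi,t)\,d\mu\lesssim P(t+5D)\lesssim P(t)$. So Markov's inequality handles the first event. For the second, apply the Packing Lemma with this event as $E$, with $S=\{g:\abs g\le t\}$ and with $K=P(t)/k$.
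\end{proof}

In particular, $N(\xi,t)\to\infty$ for almost every $\xi$.

\begin{lemma}\label{lem:hitting}
Let $0<s'<s$, and let $S_T\subset\Gamma$ for $T\in\Nb$. For almost every $\xi$ and all large $T$ with $\mass{S_T}\le e^{s'T}$, there is $\gamma\notin S_T$ such that $\gamma o$ is within $5D$ of $\ell_\xi([0,\theta(sT)])$.
\end{lemma}

\begin{proof}
Consider such a $T$. By Proposition~\ref{prop:visits}, \eqref{eq:shadow} and Markov's inequality,
\[
N(\xi,\theta(sT))>T^{-2}e^{sT}\qquad\text{and}\qquad\#\{\gamma\in S_T:\xi\in\Oc_{5D}(\gamma)\}\le T^2e^{s'T}
\]
outside a set of measure $\lesssim T^{-2}$. Apply the Borel--Cantelli lemma.
\end{proof}

\subsection{Occurrences of words}

For $W\subset\Gamma$, let $\Av(W)$ be the set of $g\in\Gamma$ for which there are no $\gamma\in\Gamma$ and $w\in W$ with both $\gamma o$ and $\gamma wo$ within $7D$ of $[o,go]$.

\begin{lemma}\label{lem:avoid}
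If $W\ne\emptyset$ and $\abs w\le l$ for all $w\in W$, then $\mass{\Av(W)}\lesssim(l+1)^2/\mass W$.
\end{lemma}

\begin{proof}
Let $E=\bigcup_{w\in W}\Oc_D(w)$. By \eqref{eq:Eg} applied to $\partial X$, we have $\mu(\Oc_D(w))\gtrsim e^{-\delta\abs w}$. A point $\xi$ lies in at most $N(\xi,l)\lesssim l+1$ of these shadows, so $\mu(E)\gtrsim\mass W/(l+1)$.

It remains to check condition (2) of the Packing Lemma for $S=\Av(W)$ and $t=l$. Let $\eta=gf\xi\in E_g\cap\Oc_D(g')$, with $\xi\in\Oc_D(w)$. By \eqref{eq:track}, $gfo$ and $gfwo$ are within $5D$ of $\ell_\eta([0,\abs g+l])$. If $\abs{g'}>\abs g+l$, this segment is within $2D$ of $[o,g'o]$, and so $g'\notin\Av(W)$.
\end{proof}

\begin{lemma}\label{lem:union}
Fix $r>0$. Let $t,l\ge0$ and $W\subset\Gamma$. Consider the set of $\xi$ for which there are $u\le t$, $\gamma\in\Gamma$ and $w\in W$ with $\ell_\xi(u)\in\Bc_r(\gamma o)$ and $\ell_\xi(u+l)\in\Bc_r(\gamma wo)$. Its measure is $\lesssim P(t)e^{-\delta l}\,\#W$.
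\end{lemma}

\begin{proof}
Such a pair $\gamma,w$ satisfies $\abs\gamma\le t+r$, $\abs{\gamma w}\ge\abs\gamma+l-2r$ and $\xi\in\Oc_r(\gamma w)$. Sum \eqref{eq:shadow} over these pairs.
\end{proof}

\section{Necks}\label{s:necks}

Fix a rank one element $\lambda\in\Gamma$, an axis $\Ax$ of $\lambda$, and a number $\omega$ larger than the width of $\lambda$. An \emph{$L$-neck} of a geodesic is a subsegment of length $2L$ which lies within $\omega$ of a $\Gamma$-translate of $\Ax$. Its midpoint is its \emph{center}. The following compactness argument is of the same kind as \cite[Proposition 4.6]{BZ}.

\begin{lemma}\label{lem:pinch}
For every $r\ge\omega$ there is $L(r)>0$ with the following properties.
\begin{enumerate}
\item If a segment of length $2L(r)$ lies within $r$ of a translate of $\Ax$ and within $r$ of a geodesic $\ell'$, then its midpoint is within $\omega$ of $\ell'$.
\item If an $(L+L(r+\omega)+r)$-neck lies within $r$ of a geodesic $\ell'$, then $\ell'$ has an $L$-neck.
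\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (1) fails for segments $\ell_n\colon[-n,n]\to X$ and geodesics $\ell_n'$. After translating, we may assume that $\ell_n$ lies within $r$ of $\Ax$ and that $\ell_n(0)$ is bounded. Along a subsequence, $\ell_n$ and the parts of $\ell'_n$ between the points nearest to $\ell_n(\pm n)$ converge to two lines parallel to $\Ax$. These lines are at distance at least $\omega$, which contradicts the choice of $\omega$.

In (2), $\ell'$ has a subsegment of length $2L+2L(r+\omega)$ within $r+\omega$ of a translate $\gamma\Ax$. Apply (1), with $\gamma\Ax$ as the second geodesic, to each point of its middle part of length $2L$.
\end{proof}

Let $\Fr(L)$ be the set of $g\in\Gamma$ such that $[o,go]$ has no $L$-neck.

\begin{lemma}\label{lem:free}
For every $L>0$ we have $\mass{\Fr(L)}<\infty$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pinch}(2), $\Fr(L)\subset\Av(\{\lambda^n\})$ for large $n$. Apply Lemma~\ref{lem:avoid}.
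\end{proof}

\begin{proposition}\label{prop:rays}
For almost every $\xi$, any two rays $\ell,\ell'$ ending at $\xi$ have $L$-necks for every $L$, satisfy $\dist(\ell(t),\ell')\le\omega$ for all large $t$, and satisfy
\begin{equation}\label{eq:change}
M^\pm_\epsilon(\ell)\le M^\pm_{\epsilon+\omega}(\ell')\qquad\text{for all }\epsilon>0.
\end{equation}
\end{proposition}

\begin{proof}
Almost every $\xi$ lies in $\Oc_{5D}(\gamma)$ for infinitely many $\gamma$. By Lemma~\ref{lem:free} and the Borel--Cantelli lemma, almost surely only finitely many of these lie in any given $\Fr(L)$. For each such $\gamma$, the segment $[o,\gamma o]$ lies within $5D+\dist(o,\ell(0))$ of $\ell$. So $\ell$ has necks of all lengths, by Lemma~\ref{lem:pinch}(2). By Lemma~\ref{lem:pinch}(1), some point $\ell(t_0)$ is within $\omega$ of $\ell'$, and then so are all later points.

Discarding the part of an excursion which precedes $t_0$, we get $\mf_{\epsilon+\omega}(\ell',t+c)\ge\mf_\epsilon(\ell,t)-c$ for a constant $c$ and all $t\ge t_0$. Together with \eqref{eq:annulus}, this gives \eqref{eq:change}.
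\end{proof}

Put $R:=12D+\omega$. An element $w$ \emph{forces} an $(\epsilon,T)$-excursion if every segment from $\Bc_R(o)$ to $\Bc_R(wo)$ has one.

\begin{proposition}\label{prop:force}
Suppose that for each large $T\in\Nb$ we have a set $W_T$ of elements which force an $(\epsilon,T)$-excursion, with
\[
\max_{w\in W_T}\abs w\lesssim T\qquad\text{and}\qquad\lim_{T\to\infty}\frac1T\log\mass{W_T}=-s_0<0.
\]
Then $M^-_\epsilon(\ell)\ge1/s_0$ for almost every $\xi$ and every ray $\ell$ ending at $\xi$.
\end{proposition}

\begin{proof}
Let $s>s'>s_0$. By Lemma~\ref{lem:avoid}, $\mass{\Av(W_T)}\le e^{s'T}$ for large $T$. So by Lemma~\ref{lem:hitting}, for almost every $\xi$ and all large $T$ there are $\gamma_T\in\Gamma$ and $w_T\in W_T$ such that $\gamma_To$ and $\gamma_Tw_To$ are within $12D$ of $\ell_\xi([0,\theta(sT)])$.

For each $\gamma\in\Gamma$ we have $\sum_T\mass{\gamma W_T\cup\gamma W_T^{-1}}<\infty$. By \eqref{eq:shadow} and the Borel--Cantelli lemma, almost surely $\gamma\in\{\gamma_T,\gamma_Tw_T\}$ for only finitely many $T$. So both points tend to infinity. By Proposition~\ref{prop:rays}, for large $T$ they are within $R$ of $\ell([0,\theta(sT)+c])$, where $c$ depends only on $\ell$ and $\omega$. Hence $\mf_\epsilon(\ell,\theta(sT)+c)\ge T$. Use \eqref{eq:sample} and let $s$ decrease to $s_0$ along a sequence.
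\end{proof}

\section{Convex cocompact subgroups}\label{s:cocompact}

In this section and the next two, $\Gamma_0$ and $\Cc$ are as in Theorem~\ref{thm:main}, and $\delta_0=\delta(\Gamma_0)$. The set $\Cc$ is closed, since the action is proper. Fix $r_0>0$ such that $\Cc$ and all segments $[o,ho]$ with $h\in\Gamma_0$ lie within $r_0$ of $\Gamma_0o$. For $n>0$ let
\[
A_n:=\{h\in\Gamma_0:n-2r_0\le\abs h\le n+2r_0\}.
\]
The first assertion below is a standard consequence of submultiplicativity. The second is \cite[Proposition 4.2]{BZ}, and we include a short proof.

\begin{lemma}\label{lem:gap}
We have $\#A_n\ge e^{\delta_0n}$ for all $n>0$, and $\delta_0<\delta$.
\end{lemma}

\begin{proof}
Let $h\in\Gamma_0$ with $kn\le\abs h<(k+1)n$. Cut $[o,ho]$ at the multiples of $n$ and choose nearby points of $\Gamma_0o$. This writes $h$ as a product of $k$ elements of $A_n$ and one element of length at most $n+r_0$. Thus there are at most $c(n)(\#A_n)^k$ such elements $h$. As $\Gamma_0$ is infinite, the first assertion follows.

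Let $B=\{\gamma:\abs\gamma\le7D+r_0\}$. No group is a finite union of cosets of subgroups of infinite index \cite{Neu}, so there is $w\in\Gamma\smallsetminus B\Gamma_0B$. Then $\Gamma_0\subset\Av(\{w\})$, and Lemma~\ref{lem:avoid} gives $\mass{\Gamma_0}<\infty$. Hence $\#A_n<e^{\delta n}$ for large $n$, and so $\delta_0<\delta$.
\end{proof}

\begin{lemma}\label{lem:tau}
There is $\tau\ge0$ such that every segment of $\Cc$ lies within $\tau$ of a line of $\Cc$.
\end{lemma}

\begin{proof}
The space $\Cc$ is proper, $\CAT(0)$, cocompact and not compact. By a theorem of Geoghegan and Ontaneda \cite{GO}, there is therefore $r$ such that for all $x,y\in\Cc$ some ray of $\Cc$ from $x$ passes within $r$ of $y$. Let $p_n\to\infty$ along this ray, and choose rays of $\Cc$ from $p_n$ which pass within $r$ of $x$. For large $n$ they pass within $2r$ of $y$. A subsequence converges to a line which passes within $2r$ of $x$ and of $y$.
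\end{proof}

\begin{lemma}\label{lem:rho}
We have $\rho_{\max}<\infty$. If every line parallel to a line of $\Cc$ lies in $\Cc$, then $\rho_{\max}=0$.
\end{lemma}

\begin{proof}
Given $\zeta\in\partial\Cc$, choose a rank one $\gamma\in\Gamma$ with $\gamma^+\ne\zeta$. Choose open sets $U^\pm\ni\gamma^\pm$ and a ball $B$ met by all geodesics between them. For some $n$ we have $\zeta\in\gamma^nU^-$. All geodesics from $\gamma^nU^+$ to $\gamma^nU^-$ meet $\gamma^nB$, so $\rho$ is bounded near $\zeta$. As $\partial\Cc$ is compact, $\rho_{\max}<\infty$.

Now let $\ell$ be any ray ending in $\partial\Cc$, so that $\dist(\ell(t),\Cc)$ decreases to a limit $r$. Move the points $\ell(n)$ into a compact set by elements of $\Gamma_0$ and pass to a limit. This gives a line at distance $r$ from $\Cc$, which is parallel to a line of $\Cc$. Under the stated condition $r=0$, and so $\rho$ vanishes.
\end{proof}

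For $\alpha\in\Gamma$, let $\Omega_\epsilon(\alpha)$ be the set of $\zeta\in\partial\Cc$ such that every ray from $\Bc_R(\alpha o)$ to $\zeta$ meets $\Nc_\epsilon(\Cc)$. The union $\Omega_\epsilon=\bigcup_\alpha\Omega_\epsilon(\alpha)$ is $\Gamma_0$-invariant. It contains $\{\rho<\epsilon\}$, because an open set meeting $\Lambda(\Gamma)$ contains a ball $\Bc_R(\alpha o)$.

\begin{lemma}\label{lem:access}
Each $\Omega_\epsilon(\alpha)$ is open in $\partial\Cc$. Suppose that $h_n\in\Gamma_0$ satisfy
\[
h_no\to\zeta\in\Omega_\epsilon(\alpha)\qquad\text{and}\qquad h_n^{-1}o\to\zeta'\in\Omega_\epsilon(\alpha').
\]
Then there is $c$ such that, for large $n$, every segment from $\Bc_R(\alpha o)$ to $\Bc_R(h_n\alpha'o)$ has a subsegment of length $\abs{h_n}-c$ in $\Nc_\epsilon(\Cc)$. In particular, $\alpha^{-1}h_n\alpha'$ forces an $(\epsilon,\abs{h_n}-c)$-excursion.
\end{lemma}

\begin{proof}
Geodesics from $X$ to $\overline X$ depend continuously on their endpoints, and $\Bc_R(\alpha o)$ is compact. So there are a neighborhood $V\subset\overline X$ of $\zeta$ and $r>0$ such that every geodesic from $\Bc_R(\alpha o)$ to $V$ meets $\Nc_\epsilon(\Cc)\cap\Bc_r(o)$. This proves openness.

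Choose $V'$ in the same way for $\zeta'$ and $\alpha'$, enlarging $r$ if necessary. For large $n$ we have $\Bc_R(h_n\alpha'o)\subset V$ and $\Bc_R(h_n^{-1}\alpha o)\subset V'$. A segment as in the statement then meets the convex set $\Nc_\epsilon(\Cc)$ both in $\Bc_r(o)$ and in $\Bc_r(h_no)$. Take $c=2r$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{s:main}

Lemmas~\ref{lem:gap} and~\ref{lem:rho} prove the first assertions and (a). For \eqref{eq:law}, we bound $M^+_\epsilon$ from above and $M^-_\epsilon$ from below. Both are monotone in $\epsilon$, so it is enough to treat one radius at a time.

\begin{proposition}\label{prop:upper}
For almost every $\xi$, every ray $\ell$ ending at $\xi$ and every $\epsilon>0$, we have $M^+_\epsilon(\ell)\le1/(\delta-\delta_0)$.
\end{proposition}

\begin{proof}
Since $\mf_\epsilon(\ell,t)\le\mf_{\epsilon+\dist(o,\ell(0))}(\ell_\xi,t)$, we may take $\ell=\ell_\xi$ and fix $\epsilon$. Let $r=r_0+\epsilon$ and $0<s<\delta-\delta_0$. The endpoints of an $(\epsilon,T)$-excursion are within $r$ of points $\gamma o$ and $\gamma ho$, with $h\in\Gamma_0$ and $\abs h\le T+2r$. By Lemma~\ref{lem:union}, the probability that $\ell_\xi$ has such an excursion starting by time $\theta(sT)$ is at most $e^{(s-\delta+\delta_0+o(1))T}$. This is summable over $T\in\Nb$. By \eqref{eq:sample}, almost surely $M^+_\epsilon(\ell_\xi)\le1/s$.
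\end{proof}

For the lower bound, suppose first that $\Omega_\epsilon=\partial\Cc$, as is the case when $\epsilon>\rho_{\max}$. We claim that there is $c$ with the following property. For every $h\in\Gamma_0$ with $\abs h>c$, there are $\alpha,\alpha'\in\Gamma$ of length at most $c$ such that $w_h:=\alpha^{-1}h\alpha'$ forces an $(\epsilon,\abs h-c)$-excursion. If not, let $h_n$ be a counterexample for $c=n$. Along a subsequence $h_no$ and $h_n^{-1}o$ converge in $\partial\Cc$, and Lemma~\ref{lem:access} gives a contradiction.

The map $h\mapsto w_h$ has fibers of bounded size and changes lengths by at most $2c$. The elements of
\[
W_T:=\{w_h:h\in A_{T+c+2r_0}\}
\]
force $(\epsilon,T)$-excursions. By Lemma~\ref{lem:gap} and the definition of $\delta_0$, we have $\mass{W_T}=e^{-(\delta-\delta_0+o(1))T}$. So Proposition~\ref{prop:force} gives $M^-_\epsilon(\ell)\ge1/(\delta-\delta_0)$, which proves \eqref{eq:law}.

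It remains to prove (b). Let $\epsilon>\rho_{\min}$, so that some line of $\Cc$ has both endpoints in $\Omega_\epsilon$.

Suppose that $\Gamma_0$ contains a rank one isometry of $\Cc$. Its limit set is $\partial\Cc$. Either this set has two points, or $\Gamma_0$ acts minimally on it by Theorem~\ref{thm:rankone}(3). In both cases the open invariant set $\Omega_\epsilon$ is all of $\partial\Cc$, and the argument above applies.

Suppose that $\Gamma_0$ is virtually abelian. By the flat torus theorem \cite[Theorem II.7.1]{BH}, a subgroup of finite index acts as a lattice of translations on a flat $F\subset\Cc$. Then $\delta_0=0$, and $\Cc$ lies at bounded distance from $F$. So our line is parallel to a line of $F$, with unit direction $v$, say. Let $h_n$ be a translation in the lattice at bounded distance from $nv$. Then $\abs{h_n}=n+O(1)$, and the points $h_n^{\pm1}o$ converge to the endpoints of the line. By Lemma~\ref{lem:access}, for each large $T$ some element of length $T+O(1)$ forces an $(\epsilon,T)$-excursion. Proposition~\ref{prop:force}, applied to these single elements, gives $M^-_\epsilon(\ell)\ge1/\delta$. \qed

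\section{Proof of Theorem~\ref{thm:sharp}}\label{s:sharp}

Choose $\omega>0$ with $\epsilon_1+3\omega<\rho_{\min}$, and define necks using an element $\lambda$ of width less than $\omega$. We will show that a long excursion of radius less than $\epsilon_1$ must be adjacent to a long segment without necks, and that such segments are exponentially unlikely.

\begin{lemma}\label{lem:open}
There is $L>0$ with the following property. Let $z$ be the center of an $L$-neck, and suppose that the ray $[z,\zeta)$ passes within $\omega$ of an endpoint of the neck. Then there is an open set $U\subset\overline X$ meeting $\Lambda(\Gamma)$ such that every ray from $U\cap X$ to $\zeta$ passes within $2\omega$ of $z$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $\ell_n\colon[-n,n]\to X$ and $\zeta_n$, where $[\ell_n(0),\zeta_n)$ passes within $\omega$ of $\ell_n(n)$. After translating and passing to a subsequence, $\ell_n$ converges to a line $\ell$ parallel to $\Ax$, and $\zeta_n\to\ell(+\infty)$. This line has its endpoints in $\Lambda(\Gamma)$ and bounds no flat strip of width $\omega$. Let $U^\pm$ be given by Theorem~\ref{thm:rankone}(1). For large $n$ we have $\zeta_n\in U^+$ and $\dist(\ell_n(0),\ell(0))\le\omega$. Then $U=U^-$ has the required property, a contradiction.
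\end{proof}

Fix this $L$.

\begin{lemma}\label{lem:noneck}
Let $\epsilon<\epsilon_1$, $T>2(\epsilon+\tau)$ and $m=\omega T/(2(\epsilon+\tau))$. Suppose that $\ell$ is a ray and $\ell([u,u+T])$ is an $(\epsilon,T)$-excursion. Then at least one of the segments
\[
\ell([\max(0,u-m),u])\qquad\text{and}\qquad\ell([u+T,u+T+m])
\]
has no $L$-neck.
\end{lemma}

\begin{proof}
After translating, we may assume that $y_1=\ell(u)$ and $y_2=\ell(u+T)$ lie in $\Nc_\epsilon(\Cc)$. Some line of $\Cc$, running from $\zeta^-$ to $\zeta^+$, passes within $\epsilon+\tau$ first of $y_1$ and then of $y_2$. So $y_2$ is within $2(\epsilon+\tau)$ of $[y_1,\zeta^+)$.

Suppose that the first segment has an $L$-neck, with center $z$. By Lemma~\ref{lem:angle}, the point $y_1$, and hence all of $[z,y_1]$, is within $\omega$ of $[z,\zeta^+)$. Let $U$ be given by Lemma~\ref{lem:open}. A ray from $U\cap X$ to $\zeta^+$ passes within $2\omega$ of $z$, hence within $2\omega$ of every point of $[z,\zeta^+)$, hence within $3\omega$ of $y_1$. Thus $\rho(\zeta^+)\le\epsilon+3\omega$.

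By symmetry, an $L$-neck in the second segment gives $\rho(\zeta^-)\le\epsilon+3\omega$. Since $\epsilon+3\omega<\rho_{\min}$, these two inequalities cannot both hold.
\end{proof}

Fix $r\ge r_0+\epsilon_1+\omega$ such that $X$ lies within $r$ of $\Gamma o$, and put $L'=L+L(r+\omega)+r$. By Lemma~\ref{lem:free}, we can fix $n$ so large that
\[
Z:=\{g\in\Fr(L'):n-2r\le\abs g\le n+2r\}
\]
has at most $e^{\delta n-1}$ elements. Put $\beta:=\omega/(2n)$. None of these choices depends on $\epsilon$.

Let $\epsilon$, $T$ and $m$ be as in Lemma~\ref{lem:noneck}, let $k=\lfloor m/n\rfloor$, and let
\[
0<s<\delta-\delta_0+\frac\beta{\epsilon+\tau}.
\]
Let $E_T$ be the set of $\xi$ such that $\ell_\xi$ has an $(\epsilon,T)$-excursion which starts by time $\theta(sT)$ and is preceded by an $L$-neck.

If such an excursion starts before time $m$, then the first segment in Lemma~\ref{lem:noneck} has a neck, so the second does not. In all cases, therefore, the excursion is adjacent to a subsegment of $\ell_\xi$ of length $kn$ without $L$-necks. Cut this subsegment into $k$ pieces of length $n$. Choose orbit points within $r$ of the ends of all the pieces and of the excursion, taking the two at the ends of the excursion in the same left coset of $\Gamma_0$. By Lemma~\ref{lem:pinch}(2), the two group elements at the ends of a piece differ by an element of $Z$. So Lemma~\ref{lem:union} applies with $l=T+kn$ and $W=HZ^k\cup Z^kH$, where $H=\{h\in\Gamma_0:\abs h\le T+2r\}$. It gives
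\[
\mu(E_T)\lesssim e^{sT}e^{-\delta(T+kn)}e^{k(\delta n-1)}\,\#H
\le\exp\left(\Big(s-\delta+\delta_0-\frac\beta{\epsilon+\tau}+o(1)\Big)T\right),
\]
which is summable over $T\in\Nb$.

For almost every $\xi$, the ray $\ell_\xi$ has an $L$-neck, ending at some time $u_0$. For large $T$ we have $\xi\notin E_T$, and hence $\mf_\epsilon(\ell_\xi,\theta(sT))\le T+u_0$. By \eqref{eq:sample}, $M^+_\epsilon(\ell_\xi)\le1/s$. This proves the theorem for $\ell=\ell_\xi$ and rational $\epsilon$.

Since $\Gamma$ has width zero, \eqref{eq:change} holds almost surely for a sequence of values of $\omega$ tending to zero. As the asserted bound is continuous in $\epsilon$, it follows for all rays and all $\epsilon<\epsilon_1$. \qed

\section{Proof of Theorem~\ref{thm:formula}}\label{s:formula}

Here $\Cc$ is any non-empty convex set. Fix $\omega>0$ and define necks using an element of width less than $\omega$.

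Two segments with nearby endpoints may have very different excursions of small radius. We first show that this has little effect on $G_\epsilon$. Consider the segments from $o$ to $\Bc_{5D}(\gamma o)$. Let $S^\forall_\epsilon(T)$ be the set of $\gamma$ for which all of them are free of $(\epsilon,T)$-excursions, and $S^\exists_\epsilon(T)$ the set of $\gamma$ for which at least one is. Then
\[
\mass{S^\forall_\epsilon(T)}\le G_\epsilon(T)\le\mass{S^\exists_\epsilon(T)}.
\]

\begin{lemma}\label{lem:compare}
There is $c>0$ such that $\mass{S^\exists_{\epsilon+\omega}(T)}\lesssim\mass{S^\forall_\epsilon(T+c)}$ for all $\epsilon,T>0$.
\end{lemma}

\begin{proof}
Choose $r_1\ge\omega$ such that every neck lies within $r_1$ of $\Gamma o$. Put
\[
r=r_1+5D,\qquad L=L(r),\qquad L'=L+L(r+\omega)+r,\qquad c=L+r+3\omega.
\]
Let $\gamma\in S^\exists_{\epsilon+\omega}(T)$, and choose $x\in\Bc_{5D}(\gamma o)$ such that $[o,x]$ has no $(\epsilon+\omega,T)$-excursion. If $[o,x]$ has no $L$-neck, put $y=o$ and $g=1$. Otherwise it has a last $L$-neck, since the translates of $\Ax$ form a locally finite family. In that case let $z$ be the center of this neck, let $y$ be its terminal point, and choose $g\in\Gamma$ with $\dist(go,y)\le r_1$.

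We claim that $g\in S^\forall_\epsilon(T+c)$. In the first case this holds because $c>5D$. In the second, let $x'\in\Bc_{5D}(go)$. Then $[o,y]$ is within $r$ of $[o,x']$. By Lemma~\ref{lem:pinch}(1), $z$ is within $\omega$ of some $z'\in[o,x']$. Thus $[o,z']$ is within $\omega$ of $[o,x]$, and $\dist(z',x')\le\omega+L+r$. An $(\epsilon,T+c)$-excursion of $[o,x']$ would contain an $(\epsilon,T+2\omega)$-excursion of $[o,z']$. This would give an $(\epsilon+\omega,T)$-excursion of $[o,x]$, so the claim follows.

Next, $[go,\gamma o]$ is within $r$ of $[y,x]$, which has no $L$-neck. So $g^{-1}\gamma\in\Fr(L')$ by Lemma~\ref{lem:pinch}(2). Also $\abs\gamma\ge\abs g+\abs{g^{-1}\gamma}-2r$. Summing over $\gamma$ gives
\[
\mass{S^\exists_{\epsilon+\omega}(T)}\le e^{2\delta r}\mass{S^\forall_\epsilon(T+c)}\,\mass{\Fr(L')},
\]
and the last factor is finite by Lemma~\ref{lem:free}.
\end{proof}

Since $G_\epsilon(T)$ is monotone in $T$, the limits defining $\kappa^\pm(\epsilon)$ can be taken along $\Nb$ or along $\Nb+c$.

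\subsection{The lower bound}

Let $0<s'<s$. If $G_\epsilon(T+c)\le e^{s'T}$, then $\mass{S^\exists_{\epsilon+\omega}(T)}\lesssim e^{s'T}$ by Lemma~\ref{lem:compare}. Apply Lemma~\ref{lem:hitting}, with an exponent between $s'$ and $s$. For almost every $\xi$ and all large such $T\in\Nb$, there are $\gamma\notin S^\exists_{\epsilon+\omega}(T)$ and $u\le\theta(sT)$ with $\ell_\xi(u)\in\Bc_{5D}(\gamma o)$. Then $\ell_\xi([0,u])$ has an $(\epsilon+\omega,T)$-excursion, so
\[
\mf_{\epsilon+\omega}(\ell_\xi,\theta(sT))\ge T.
\]
The condition on $T$ holds infinitely often if $1/s'<\kappa^+(\epsilon)$, and for all large $T$ if $1/s'<\kappa^-(\epsilon)$. Letting $s,s'$ range over the rationals and using \eqref{eq:sample}, we find that almost surely
\begin{equation}\label{eq:lower}
\kappa^\pm(\epsilon)\le M^\pm_{\epsilon+\omega}(\ell_\xi).
\end{equation}

\subsection{The upper bound}

Let $\epsilon>3\omega$, $0<s<s'$ and $L=L(3D+\omega)$. Consider $T\in\Nb$ with $G_\epsilon(T)\ge e^{s'T}$. By Lemma~\ref{lem:compare}, the set $S=S^\forall_{\epsilon-\omega}(T+c)$ satisfies $\mass S\gtrsim e^{s'T}$. Put
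\[
T'=T+c+2\omega\qquad\text{and}\qquad t=\theta(sT)+T'+3D+\omega.
\]
By \eqref{eq:annulus}, $P(t)\lesssim e^{sT}$. Let $E$ be the set of $\xi$ such that $N(\xi,t)\le T^2P(t)$ and $\ell_\xi$ has an $(\epsilon-2\omega,T')$-excursion which starts by time $\theta(sT)$ and is preceded by an $L$-neck.

We check condition (2) of the Packing Lemma. Let $\eta=gf\xi\in E_g\cap\Oc_D(g')$, with $\xi\in E$. By \eqref{eq:track} and Lemma~\ref{lem:pinch}(1), the ray $gf\ell_\xi$ is within $\omega$ of $\ell_\eta$ from the center of its neck onward. Hence $\ell_\eta([0,\abs g+t])$ has an $(\epsilon-\omega,T+c)$-excursion. If $\abs{g'}>\abs g+t$, this excursion lies in the segment $\ell_\eta([0,\abs{g'}])$, which ends in $\Bc_{2D}(g'o)$. So in that case $g'\notin S$, as required.

The Packing Lemma now gives $\mu(E)\lesssim T^2e^{(s-s')T}$. By Proposition~\ref{prop:visits}, the condition $N(\xi,t)\le T^2P(t)$ fails with probability $\lesssim T^{-2}$. Both bounds are summable. Almost every $\ell_\xi$ has an $L$-neck, ending at some time $u_0$. So almost surely
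\[
\mf_{\epsilon-2\omega}(\ell_\xi,\theta(sT))\le T'+u_0
\]
for all large $T\in\Nb$ with $G_\epsilon(T)\ge e^{s'T}$. The last condition holds for all large $T$ if $1/s'>\kappa^+(\epsilon)$, and infinitely often if $1/s'>\kappa^-(\epsilon)$. By \eqref{eq:sample}, almost surely
\begin{equation}\label{eq:upper}
M^\pm_{\epsilon-2\omega}(\ell_\xi)\le\kappa^\pm(\epsilon).
\end{equation}

\subsection{Finishing the proof}

Combine \eqref{eq:lower} and \eqref{eq:upper} with \eqref{eq:change}. For almost every $\xi$, every ray $\ell$ ending at $\xi$, and all rational $\epsilon,\omega$ with $\epsilon>3\omega>0$, we get
\[
M^\pm_{\epsilon-3\omega}(\ell)\le\kappa^\pm(\epsilon)\le M^\pm_{\epsilon+2\omega}(\ell).
\]
By monotonicity, $\kappa^\pm(\epsilon')\le M^\pm_\epsilon(\ell)\le\kappa^\pm(\epsilon'')$ whenever $0<\epsilon'<\epsilon<\epsilon''$. This proves the theorem. \qed

\section{Flat hypersurfaces and an example}\label{s:flats}

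\begin{example}
Let $X$ be the universal cover of a closed rank one manifold of dimension at least two, and let $\Cc$ be a lift of a closed geodesic. Suppose that $\Nc_r(\Cc)$ is a union of lines parallel to $\Cc$ for some $r>0$. This is the case for a fiber in the interior of a Seifert piece of a non-positively curved graph manifold. Geodesics do not branch, so a ray which ends in $\partial\Cc$ and meets $\Nc_r(\Cc)$ lies on one of these lines. Every open set meeting $\partial X$ contains points of $X\smallsetminus\Nc_r(\Cc)$, so $\rho_{\min}\ge r$. By Theorems~\ref{thm:main} and~\ref{thm:sharp}, the spiraling constant is $1/\delta$ for $\epsilon>\rho_{\min}$, is strictly smaller for $\epsilon<\rho_{\min}$, and is $O(\epsilon)$ as $\epsilon\to0$.
\end{example}

\subsection{Proof of Theorem~\ref{thm:hypersurface}}

Let $X=\tilde M$ and $\Gamma=\pi_1(M)$. This group is non-elementary and has rank one \cite[Section III.3]{Bal}, and $\delta=h_{top}(M)$ by \cite{Man}. The first assertion of Lemma~\ref{lem:gap} uses only cocompactness, so it applies to $\Gamma$ and gives $P(t)\gtrsim t$. Together with \eqref{eq:annulus}, this shows that $\log P(t)\sim\log t$. By Knieper's construction of $\mathsf m$ from $\mu\times\mu$ \cite{Kni}, the geodesics with a lift ending in a given $\mu$-null set form an $\mathsf m$-null set. It therefore suffices to compute $M^\pm_\epsilon(\ell)$ for $\Cc=F$, for $\mu$-almost every $\xi$ and every ray $\ell$ ending at $\xi$.

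Let $d=\dim F$. By Bieberbach's theorem, some subgroup $\Gamma_0\cong\Zb^d$ acts on $F$ as a lattice of translations and preserves each side of $F$. It has infinite index, and $\delta_0=0$. Let $z\colon X\to\mathbb R$ be the signed distance to $F$. The normal exponential map of $F$ is a diffeomorphism, so $z$ is smooth and the metric has the form $dz^2+g_z$. Put $Y=z^{-1}([-a,b])\cong F\times[-a,b]$. Here $b<\infty$, since $M$ is closed and not flat.

\begin{lemma}\label{lem:direction}
There is a unit vector $v$ of $F$ such that every line of $X$ parallel to the direction $v$ lies in $Y$.
\end{lemma}

\begin{proof}
Call $v$ \emph{generic} if the lines of direction $v$ are dense in $F/\Gamma_0$. Almost every $v$ is generic. Suppose that $v$ is generic and that some line parallel to $v$ lies at a height $z=s>b$. The parallel set of $v$ is closed, convex and $\Gamma_0$-invariant. It contains the perpendicular segments from this line to $F$, whose feet form a line of direction $v$. Hence it contains $z^{-1}([0,s])$.

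Suppose that this happens for $d$ linearly independent generic vectors $v_i$, and let $s>b$ be the smallest of the heights. Through each point with $0<z<s$ there pass $d$ lines on which $z$ is constant and which project to lines of $F$ with directions $v_i$. Their tangent vectors span the tangent space of the level set of $z$. The Hessian of $z$ is positive semidefinite at this point and vanishes on each of these vectors, so it vanishes on their span. Thus $g_z$ is constant for $0\le z\le s$, contrary to the definition of $b$.

So the generic vectors with a parallel line above $Y$ lie in a proper linear subspace. The same is true below $Y$. Any generic $v$ outside these two subspaces will do.
\end{proof}

Let $\zeta^\pm\in\partial F$ be the points determined by $\pm v$. Since $\Gamma_0$ fixes $\zeta^\pm$, the limiting argument in the proof of Lemma~\ref{lem:rho}, applied to a ray ending at $\zeta^\pm$, produces a line parallel to $v$. By Lemma~\ref{lem:direction}, every such ray therefore comes arbitrarily close to $Y$. Choose $h_n\in\Gamma_0$ at bounded distance from $nv$, and apply Lemma~\ref{lem:access} to the convex set $Y$. We obtain the following.

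\medskip
\noindent$(\ast)$ \emph{For all $\alpha,\alpha'\in\Gamma$ and $\eta>0$ there is $c$ such that, for large $n$, every segment from $\Bc_R(\alpha o)$ to $\Bc_R(h_n\alpha'o)$ has a subsegment of length $n-c$ in $\Nc_\eta(Y)$.}
\medskip

By cocompactness we can choose $\alpha_\pm\in\Gamma$ with $z<-a$ on $\Bc_R(\alpha_-o)$ and $z>b$ on $\Bc_R(\alpha_+o)$. The half-spaces $\{z\le-a\}$ and $\{z\ge b\}$ are convex and $\Gamma_0$-invariant.

\medskip
\noindent\textbf{Case 1: $\epsilon>a$.} Apply $(\ast)$ with $\alpha=\alpha'=\alpha_-$ and $\eta=\epsilon-a$. The segments stay in $\{z\le-a\}$, so the subsegments of length $n-c$ lie in $\Nc_\epsilon(F)$. Thus an element of length $T+O(1)$ forces an $(\epsilon,T)$-excursion. Propositions~\ref{prop:force} and~\ref{prop:upper} give $M^\pm_\epsilon(\ell)=1/\delta$.

\medskip
\noindent\textbf{Case 2: $\epsilon\le a$.} The function $z$ is affine along geodesics in $Y$. So a ray which starts outside $Y$ and meets $\Nc_\epsilon(F)$ crosses $Y$ completely, and it spends exactly the fraction $2\epsilon/(a+b)$ of the crossing time in $\Nc_\epsilon(F)$. Since $Y\subset\Nc_{b+1}(F)$, it follows that
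\[
\mf_\epsilon(\ell,t)\le\max\Big\{\mf_{b+1}(\ell,0),\ \frac{2\epsilon}{a+b}\,\mf_{b+1}(\ell,t)\Big\}.
\]
By Proposition~\ref{prop:upper}, almost surely the first term is finite and $M^+_\epsilon(\ell)\le2\epsilon/((a+b)\delta)$.

For the lower bound, apply $(\ast)$ with $\alpha=\alpha_-$, $\alpha'=\alpha_+$ and any $\eta>0$. Each of the segments crosses $Y$, and $z$ has a constant slope $k>0$ during the crossing. The distances to the two half-spaces are $\max(z+a,0)$ and $\max(b-z,0)$, and both are convex along the segment. So the slope of $z$ is at least $k$ along the entire segment. By $(\ast)$, $k(n-c)\le a+b+2\eta$. The time spent in $\Nc_\epsilon(F)$ is therefore
\[
\frac{2\epsilon}k\ge\frac{2\epsilon\,(n-c)}{a+b+2\eta}.
\]
Hence for each large $T$, some element $\alpha_-^{-1}h_n\alpha_+$ of length $(a+b+2\eta)T/(2\epsilon)+O(1)$ forces an $(\epsilon,T)$-excursion. Proposition~\ref{prop:force} gives $M^-_\epsilon(\ell)\ge2\epsilon/((a+b+2\eta)\delta)$. Letting $\eta\to0$ along a sequence completes the proof. \qed

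\end{document}
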